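\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Sharp certification of fidelity and dimension by two-setting steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steering of a $d$-level system can be detected with two complementary measurements: the sum $\mathcal{S}$ of the two success probabilities must exceed $1+1/\sqrt d$. We determine how much this number certifies when one party is untrusted. For every $d$ and every pair of mutually unbiased bases, a maximally entangled state can be extracted with fidelity at least $(\mathcal{S}-1)^2$. Thus every violation, however small, certifies a fidelity above the classical value $1/d$. For Fourier bases the bound is attained at $\mathcal{S}=1+\sqrt{n/d}$ for each divisor $n$ of $d$. For any number of qubits it is within $3.1\%$ of the best possible bound over the whole range of violations. It follows from a sharp uncertainty relation with quantum memory, valid for arbitrary measurements, which extends that of Landau and Pollak. We also obtain a version of Hofmann's process-fidelity bound for an untrusted readout, and exact noise thresholds for genuinely high-dimensional steering with two Pauli bases.
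\end{abstract}

\maketitle

\section{Introduction}

In Einstein-Podolsky-Rosen (EPR) steering \cite{Schrodinger,Wiseman}, Alice convinces Bob that they share entanglement although he does not trust her devices. Li, Chen, Lambert, Chiu, and Nori \cite{Li} studied the counterpart of this task for a single transmitted qudit. Their test uses two mutually unbiased bases (MUBs). If $g_1$ and $g_2$ are the probabilities that the parties agree in the two bases, steering is certified when
\begin{equation}
\cS\equiv g_1+g_2>1+\frac{1}{\sqrt d}. \label{li}
\end{equation}
To turn $\cS$ into a measure of quality they used Hofmann's bound $F_{\rm process}\ge\cS-1$ \cite{Hofmann}, which requires that preparation and readout both be trusted.

Much work has since addressed what $\cS$ implies when one side is untrusted. Designolle \emph{et al.} \cite{Designolle} showed that states of Schmidt number at most $n$ obey
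\begin{equation}
\cS\le\Big(1+\frac1{\sqrt d}\Big)\frac{2\sqrt n}{1+\sqrt n}. \label{des}
\end{equation}
Semidefinite programs improve on this in small dimensions \cite{deGois,DAlessandro}. For the fidelity $F$ with which a maximally entangled state can be extracted, optimal bounds are known analytically for $d=2$ \cite{Wang} and numerically for $d=3$ \cite{DAlessandro}. For general $d$, bounds were obtained from explicit decoders by Renes \cite{Renes16} and by Nakata \emph{et al.} \cite{Nakata}. A recent theorem of Utsumi \emph{et al.} \cite{Utsumi}, based on the pretty good recovery map \cite{BCW}, gives for two MUBs
\begin{equation}
F\ge g_1^2+g_2^2-1 . \label{uts}
\end{equation}

These results leave a wide gap in high dimension. For $g_1=g_2$, Eq.~(\ref{uts}) says nothing until $\cS>\sqrt2$, although steering is detected almost down to $\cS=1$. For fixed $\cS<2$, the Schmidt number certified by Eq.~(\ref{des}) stays bounded as $d$ grows. What, then, is a given violation of Eq.~(\ref{li}) really worth?

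Here we prove that
\begin{equation}
F\ge(\cS-1)^2\qquad(\cS\ge1) \label{main}
\end{equation}
for all pairs of MUBs in all dimensions. This exceeds the bound (\ref{uts}) by $2(1-g_1)(1-g_2)$. It reduces to $F>1/d$ exactly at the threshold (\ref{li}), and it is attained at a sequence of points between that threshold and $\cS=2$. We derive it from a more general uncertainty relation, and then apply it to communication, to gates, and to the dimension of entanglement.

\section{Steering with one untrusted side}

Let $\rho$ be a state of Alice's system, of unknown dimension, and Bob's qudit. In setting $i=1,2$ they measure POVMs $\{A_{a|i}\}$ and $\{B_{a|i}\}$, and
\begin{equation}
g_i=\sum_a\Tr[\rho\,(A_{a|i}\otimes B_{a|i})].
\end{equation}
Nothing is assumed about Alice's POVMs. Of Bob's we need only the overlap
\begin{equation}
c=\max_{a,b}\Tr[B_{a|1}B_{b|2}],
\end{equation}
the constant that appears in the uncertainty relation of Frank and Lieb \cite{FL}. For MUBs, $c=1/d$.

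Two pairs of MUBs will serve as examples. The \emph{Fourier pair}, used in Ref.~\cite{Li}, has overlaps $e^{2\pi iab/d}/\sqrt d$. The \emph{Pauli pair}, for $d=\ell^N$ with $\ell$ prime, is the $N$-fold tensor power of the Fourier pair in dimension $\ell$.

Since Alice is untrusted, the state can be certified only up to a channel $\Lambda$ on her side. The figure of merit is
\begin{equation}
F(\rho)=\sup_\Lambda\,\bra\Phi(\Lambda\otimes{\rm id})(\rho)\ket\Phi ,
\end{equation}
where $\ket\Phi=d^{-1/2}\sum_a\ket a\ket a$. K\"onig, Renner, and Schaffner \cite{KRS} proved that, in finite dimensions,
\begin{equation}
dF(\rho)=\min\{\Tr\sigma:\sigma\otimes I\ge\rho\}=2^{-H_{\min}(B|A)}. \label{dual}
\end{equation}
This dual form is also the starting point of the numerical method of Ref.~\cite{DAlessandro}.

Two single-system experiments, each with a channel $\mathcal E$ independent of the setting, fit this description.

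(i) \emph{Untrusted source.} Alice sends states from one of two ensembles, and Bob measures the output of $\mathcal E$, possibly in bases rotated by a target unitary $U$. We assume that both ensembles have the same average $\rho_s$; the classical model of Ref.~\cite{Li} obeys the corresponding condition. Both ensembles can then be prepared by measuring a purification $\psi_s$ of $\rho_s$ \cite{HJW}, and $\rho=({\rm id}\otimes\mathcal E)(\psi_s)$.

(ii) \emph{Untrusted readout.} A trusted source sends a uniformly random state from basis $i$ through $\mathcal E$, and an unknown device, told $i$, guesses which. Then $\rho=(\mathcal E\otimes{\rm id})(\Phi)$. The reference system plays Bob's role and is measured in the complex-conjugate bases.

\section{Sharp steering conditions}

\subsection{The conditions}

\begin{theorem}\label{T1}
For every state and all POVMs,
\begin{equation}
\cS\le1+\sqrt{c\,d\,F(\rho)}=1+\sqrt{c\,2^{-H_{\min}(B|A)}} . \label{ur}
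\end{equation}
In particular, Eq.~(\ref{main}) holds for any two MUBs.
\end{theorem}

The core of the proof is an inequality for two projections, proved in Appendix~\ref{A}.

\begin{lemma}\label{L}
Let $P,Q$ be orthogonal projections on a finite-dimensional space, let $G\ge0$, and let $\rho$ be a state with $\rho\le G^2$. If $f\ge0$ and each of
\begin{equation}
\Tr[G^2PQP],\quad\Tr[G^2QPQ],\quad\Tr[GPGQ] \label{three}
\end{equation}
is at most $f^2$, then $\Tr[\rho(P+Q)]\le1+f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that Alice's space is finite-dimensional, and take an optimal $\sigma$ in Eq.~(\ref{dual}).

We begin by making all measurements projective. Enlarge Bob's space $K$ to $K\oplus K_1\oplus K_2$. By Naimark's theorem, dilate $\{B_{a|i}\}$ to mutually orthogonal projections on $K\oplus K_i$, and extend them by zero on the remaining summand. The two dilations overlap only on $K$, so all traces $\Tr[B_{a|1}B_{b|2}]$ are unchanged. Do the same for Alice, and extend $\rho$ and $\sigma$ by zero. The value of $\cS$ and the inequality $\rho\le\sigma\otimes I$ are preserved, and $\sum_aA_{a|i}\le I$.

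Now set $G=\sqrt\sigma\otimes I$ and
\begin{equation}
P=\sum_aA_{a|1}\otimes B_{a|1},\quad Q=\sum_bA_{b|2}\otimes B_{b|2}.\nonumber
\end{equation}
These are projections, and $\cS=\Tr[\rho(P+Q)]$. Write $c_{ab}=\Tr[B_{a|1}B_{b|2}]\le c$. Since $B_{a'|1}B_{a|1}=\delta_{aa'}B_{a|1}$,
\begin{align}
\Tr[G^2PQP]&=\sum_{a,b}c_{ab}\Tr[\sigma A_{a|1}A_{b|2}A_{a|1}],\nonumber\\
\Tr[GPGQ]&=\sum_{a,b}c_{ab}\Tr[\sqrt\sigma A_{a|1}\sqrt\sigma A_{b|2}].\nonumber
\end{align}
All traces on the right are nonnegative, and in each line they sum to at most $\Tr\sigma$. The same holds for $\Tr[G^2QPQ]$. Lemma~\ref{L} with $f^2=c\Tr\sigma=c\,dF$ gives Eq.~(\ref{ur}).

If Alice's space is infinite-dimensional and separable, apply a channel that keeps her first $L$ levels and sends the rest to the first level. This does not increase $F$, and it changes $\cS$ by an amount that vanishes as $L\to\infty$. Compress her POVMs to those levels, apply the finite case, and take the limit.
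\end{proof}

The next theorem, proved in Appendix~\ref{B}, shows that the bound is sharp. For a given pair of bases, let $F_{\min}(\cS)$ be the infimum of $F$ over all states and measurements of Alice that produce the value $\cS$. No valid fidelity bound based on $\cS$ can exceed it.

\begin{theorem}\label{T2}
(a) For every integer $n\ge1$ and every $0<c\le1/n$, equality in Eq.~(\ref{ur}) is attained with $dF=n$ by some pair of bases of overlap $c$.

(b) For the Fourier and Pauli pairs and every divisor $n$ of $d$, a state of Schmidt number $n$ with Bob's marginal $I/d$ attains $\cS=1+\sqrt{n/d}$ and $F=n/d$.

(c) For either pair with $d=2^N$, and for all $1+1/\sqrt d\le\cS\le2$,
\begin{equation}
(\cS-1)^2\le F_{\min}(\cS)\le1.031\,(\cS-1)^2 . \label{three-percent}
\end{equation}
\end{theorem}

\subsection{Implications of the conditions}

Without quantum memory one has $H_{\min}(B|A)\ge0$, and Eq.~(\ref{ur}) gives the bound $g_1+g_2\le1+\sqrt c$ of Landau and Pollak \cite{LP}. Theorem~\ref{T1} says that a quantum memory multiplies the overlap by $2^{-H_{\min}(B|A)}$. Let Alice guess optimally, so that $-\log_2g_i$ is the conditional min-entropy of Bob's outcome $X_i$ \cite{KRS}. Using $g_1g_2\le\cS^2/4$ we find
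\begin{multline}
H_{\min}(X_1|A)+H_{\min}(X_2|A)\\
\ge-2\log_2\frac{1+\sqrt{c\,2^{-H_{\min}(B|A)}}}{2}.
\end{multline}
This extends Deutsch's relation \cite{Deutsch} to quantum memory, as Berta \emph{et al.} \cite{Berta} extended the Maassen--Uffink relation.

For MUBs, Eq.~(\ref{main}) is at least as strong as Eq.~(\ref{uts}). It also implies Renes's relation $\arccos\sqrt F\le\arccos g_1+\arccos g_2$ \cite{Renes16}, because
\begin{equation}
g_1g_2-\sqrt{(1-g_1^2)(1-g_2^2)}\le g_1+g_2-1.\nonumber
\end{equation}
The sharper estimate for the pretty good measurement in Ref.~\cite{Renes17} adds only $(1-g_i)^2/(d-1)$ to $g_i^2$, so it does not close the gap for large $d$.

Some earlier results keep an advantage. The bounds for $d=2,3$ \cite{Wang,DAlessandro} are optimal in those dimensions. The method of Ref.~\cite{Utsumi} can be stronger for bases far from unbiased. Finally, Refs.~\cite{Renes16,Nakata,Utsumi} give explicit decoders, whereas our $\Lambda$ is the optimizer of a semidefinite program.

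\section{Quantum communication}

In the EPR setting, and in experiment (i), Eq.~(\ref{main}) shows that the link can distribute a state of fidelity at least $(\cS-1)^2$ with $\ket\Phi$. Teleportation with a state of fidelity $F$ achieves average fidelity $(dF+1)/(d+1)$, which beats the classical limit when $F>1/d$ \cite{Horodecki}. Hence \emph{every} violation of Eq.~(\ref{li}) certifies a resource for nonclassical teleportation. For the Fourier pair, the implication ``violation $\Rightarrow F>1/d$'' cannot start at a smaller $\cS$, by Theorem~\ref{T2}(b) with $n=1$.

Consider white noise with visibility $v$, for which
\begin{equation}
\cS=2\Big(v+\frac{1-v}{d}\Big). \label{noise}
\end{equation}
Reference~\cite{Li} showed that steering is detected up to $50\%$ noise for large $d$. Throughout that range, $v>1/2$, we now have
\begin{equation}
F\ge(2v-1)^2
\end{equation}
in every dimension. For large $d$, Eq.~(\ref{uts}) is informative only for $v>1/\sqrt2$.

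\section{Quantum computation}

Suppose that a device $\mathcal E$ should implement a gate $U$, and that it is tested on two MUBs with an untrusted readout, as in experiment (ii). The process fidelity of two channels, one of them unitary, is the overlap of their Choi states. Composing the optimal $\Lambda$ with $U$ therefore gives
\begin{equation}
\sup_\Lambda F_{\rm process}(\Lambda\circ\mathcal E,U)\ge(\cS-1)^2 . \label{gate}
\end{equation}
The correction $\Lambda$ is unavoidable, since an unknown readout could undo any fixed unitary. What is certified is that the device preserves its input well enough to be corrected to $U$.

The states in Theorem~\ref{T2}(b) have a maximally mixed marginal, so they are Choi states of channels. Equation (\ref{gate}) is thus attained for each divisor of $d$, and Hofmann's bound is false for an untrusted readout. At these points, losing trust in the readout replaces Hofmann's bound exactly by its square. The same is true within $3.1\%$ for gates on any number of qubits and any violation.

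As an illustration, take six qubits and $g_1=g_2=0.7$. Equation (\ref{uts}) gives no information, while Eq.~(\ref{gate}) certifies a fidelity of $0.16$, about ten times the classical value $1/64$.

\begin{table}
\caption{\label{tab}What two MUBs certify when one side is untrusted, for $\cS\ge1$. The third row refers to white noise and $d\to\infty$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Quantity & Earlier bound & This work\\
Fidelity $F$ & $g_1^2+g_2^2-1$ \cite{Utsumi} & $(g_1+g_2-1)^2$\\
Schmidt number & Eq.~(\ref{des}) \cite{Designolle} & $n\ge d(\cS-1)^2$\\
$F$ stays positive & $v>1/\sqrt2$ & $v>1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{EPR steering and entanglement dimension}

A pure state of Schmidt rank at most $n$ satisfies $\rho\le\Pi\otimes I$ for a projection $\Pi$ of rank at most $n$. By Eq.~(\ref{dual}) and mixing, Schmidt number at most $n$ implies the known bound $dF\le n$ \cite{TH}. For two MUBs, Theorem~\ref{T1} then yields
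\begin{equation}
\cS\le1+\sqrt{n/d}. \label{sn}
\end{equation}
This lies below the right side of Eq.~(\ref{des}) by
\begin{equation}
\frac{\sqrt n-1}{\sqrt n+1}\big(1-\sqrt{n/d}\,\big),\nonumber
\end{equation}
which is positive for $1<n<d$. At fixed $\cS>1$ the certified Schmidt number now grows linearly with $d$. In the six-qubit example it rises from $3$ to $11$. Table~\ref{tab} collects the comparisons.

Equation (\ref{sn}) also determines noise thresholds exactly. Bob's unnormalized conditional states under white noise are
\begin{equation}
\tau_{a|i}(v)=\frac vd\,\ket a_i{}_i\bra a+\frac{1-v}{d^2}I,\qquad 0\le v\le1. \label{iso}
\end{equation}
Such a family is called $n$-preparable if it can be obtained by measuring a state of Schmidt number at most $n$ \cite{Designolle}.

\begin{theorem}\label{T3}
For any two MUBs, the family (\ref{iso}) is not $n$-preparable when
\begin{equation}
v>v_n\equiv\frac{d+\sqrt{nd}-2}{2(d-1)} .
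\end{equation}
For the Pauli pair and $n$ dividing $d$, it is $n$-preparable if and only if $v\le v_n$.
\end{theorem}

The proof is in Appendix~\ref{C}. Through the correspondence of Jones \emph{et al.} \cite{Jones}, $v_n$ is also the exact visibility up to which these two noisy measurements can be simulated after compression to dimension $n$.

For $d=8$ we get $v_2=5/7\approx0.7143$ and $v_4\approx0.8326$. The numerical upper bounds of Ref.~\cite{DAlessandro}, which assume projective measurements, are $0.7385$ and $0.8571$. For $n=d-1$ and $d=4,5,6$ we get $0.9107$, $0.9340$, and $0.9477$, against $0.9196$, $0.9443$, and $0.9574$ there for general measurements. For $d=3$ their value, $0.8537$, is better than our $0.8624$.

\section{Conclusion and outlook}

We have shown that the two-setting steering kernel certifies an extractable fidelity $(\cS-1)^2$, with no restriction on the dimension or on the untrusted devices. The underlying uncertainty relation is optimal for every integer value of $2^{-H_{\min}(B|A)}$ and every overlap for which it is nontrivial.

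Three questions remain open. First, we have not determined $F_{\min}$ between the points of Theorem~\ref{T2}(b). For the Fourier pair with even $d$, the slope of $F_{\min}$ at $\cS=2$ lies between $1+1/\sqrt2$ and $2$. Second, we do not know whether the angular form $\arccos\sqrt{g_1}+\arccos\sqrt{g_2}\ge\arccos\sqrt{c\,dF}$ holds whenever $c\,dF\le1$; Theorem~\ref{T1} establishes it for $g_1=g_2$. Third, it would be useful to have a sharp fidelity bound for more than two settings.

\appendix

\section{Proof of the two-projection inequality}\label{A}

If $G$ were proportional to a projection, a singular-value count would suffice. For general $G$ no single quantity in Eq.~(\ref{three}) is used alone: we combine them so that the unknown part of $G$ can be eliminated.

\subsection{Principal angles}

Take a singular value decomposition
\begin{equation}
PQ=\sum_kt_k\ket{p_k}\bra{q_k},\qquad0<t_k\le1 .\nonumber
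\end{equation}
The $p_k$ are orthonormal in the range of $P$, the $q_k$ are orthonormal in the range of $Q$, and $\langle p_k|q_l\rangle=t_k\delta_{kl}$. Put
\begin{equation}
x_k=\frac{p_k+q_k}2,\qquad y_k=\frac{p_k-q_k}2 .\nonumber
\end{equation}
These vectors are mutually orthogonal, with squared norms $\alpha_k=(1+t_k)/2$ and $\beta_k=(1-t_k)/2$.

The operator $P+Q$ acts as $1+t_k$ on $x_k$ and as $1-t_k$ on $y_k$. On the orthogonal complement of these vectors, $P$ and $Q$ have orthogonal ranges, so $P+Q\le I$ there. Define
\begin{equation}
\mu_k=\frac{\bra{x_k}\rho\ket{x_k}}{\alpha_k},\qquad s=\sum_k\mu_kt_k .\nonumber
\end{equation}
Then $\sum_k\mu_k\le1$, $0\le s\le1$, and $\Tr[\rho(P+Q)]\le1+s$. It remains to prove $f\ge s$, and we may assume $s>0$.

\subsection{Combining the three constraints}

We have $PQP=\sum_kt_k^2\ket{p_k}\bra{p_k}$, and likewise for $QPQ$. Averaging the first two constraints gives
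\begin{equation}
f^2\ge\sum_kt_k^2\big(\|Gx_k\|^2+\|Gy_k\|^2\big). \label{a1}
\end{equation}
Introduce the Hermitian matrices $X_{kl}=\bra{x_k}G\ket{x_l}$ and $Y_{kl}=\bra{y_k}G\ket{y_l}$. The Hermitian part of the matrix $\bra{p_k}G\ket{q_l}$ is $X-Y$. Since $\Tr[GPGQ]$ is the squared Hilbert--Schmidt norm of $PGQ$, the third constraint gives
\begin{equation}
f^2\ge\sum_{k,l}|X_{kl}-Y_{kl}|^2 . \label{a2}
\end{equation}

Let $r_k=\sqrt{\beta_k}/t_k$. By Bessel's inequality, followed by symmetrization in $k,l$ and the arithmetic-geometric mean inequality,
\begin{equation}
\sum_kt_k^2\|Gy_k\|^2\ge\sum_{k,l}\frac{t_k^2}{\beta_l}|Y_{kl}|^2\ge\sum_{k,l}\frac{|Y_{kl}|^2}{r_kr_l}. \label{a3}
\end{equation}
Terms with $r_kr_l=0$ have $Y_{kl}=0$, and are read as zero here and below.

Set $h_k=(r_k^2+1/s)^{-1/2}$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\frac{|Y_{kl}|^2}{r_kr_l}+s|X_{kl}-Y_{kl}|^2\ge\frac{|X_{kl}|^2}{r_kr_l+1/s}\ge h_kh_l|X_{kl}|^2 .\nonumber
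\end{equation}
Adding Eq.~(\ref{a1}) to $s$ times Eq.~(\ref{a2}), and using Eq.~(\ref{a3}), we eliminate $Y$:
\begin{equation}
(1+s)f^2\ge\sum_kt_k^2\|Gx_k\|^2+\Tr[G\Omega G\Omega], \label{a4}
\end{equation}
where $\Omega=\sum_kh_k\ket{x_k}\bra{x_k}\ge0$.

\subsection{Passing from $G$ to the state}

From $G^2\ge\rho$ we get $\|Gx_k\|^2\ge\alpha_k\mu_k$. The square root is operator monotone, so also $G\ge R\equiv\sqrt\rho$. Therefore
\begin{equation}
\Tr[G\Omega G\Omega]\ge\Tr[R\Omega G\Omega]\ge\Tr[R\Omega R\Omega]\ge(\Tr[\rho\Omega])^2 .\nonumber
\end{equation}
The last step is the Cauchy--Schwarz inequality for $R$ and $R^{1/2}\Omega R^{1/2}$, with $\Tr R^2=1$. Equation (\ref{a4}) becomes
\begin{equation}
(1+s)f^2\ge\sum_k\mu_kt_k^2\alpha_k+\Big(\sum_k\mu_k\alpha_kh_k\Big)^2 .\nonumber
\end{equation}
Bound the square by $\xi^2\ge2\gamma\xi-\gamma^2$ with $\gamma=s\sqrt{(1+s)/2}$. Writing $D(t)=2t^2+s(1-t)$, we have $h_k=t_k\sqrt{2s/D(t_k)}$, and so
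\begin{equation}
2(1+s)f^2\ge\sum_k\mu_kw(t_k)-(1+s)s^2, \label{a5}
\end{equation}
where
\begin{equation}
w(t)=t^2(1+t)+2st(1+t)\sqrt{\frac{s(1+s)}{D(t)}} .\nonumber
\end{equation}

\subsection{A scalar inequality}

We claim that for $0<s,t\le1$,
\begin{equation}
w(t)\ge(1+s)(4st-s^2). \label{a6}
\end{equation}
Put $z=(1+s)D(t)/[s(1+t)^2]>0$. The second term of $w(t)$ equals $2st(1+s)z^{-1/2}$, and $2z^{-1/2}\ge3-z$ by convexity. The left side of Eq.~(\ref{a6}) minus the right side is thus at least
\begin{align}
&t^2(1+t)-s(1+s)(t-s)-\frac{t(1+s)^2D(t)}{(1+t)^2}\nonumber\\
&\quad=\frac{(t-s)^2}{(1+t)^2}\big[1+t+3t^2+t^3+s(1+t+2t^2)\big]\ge0.\nonumber
\end{align}
To check the identity, multiply by $(1+t)^2$. On both sides, the coefficients of $s^0,s^1,s^2,s^3$ are then, in order,
\begin{align}
&t^2+t^3+3t^4+t^5,&&-2t-t^2-5t^3,\nonumber\\
&1-t+t^2-3t^3,&&1+t+2t^2 .\nonumber
\end{align}

Finally, insert Eq.~(\ref{a6}) into Eq.~(\ref{a5}) and use $\sum_k\mu_kt_k=s$ and $\sum_k\mu_k\le1$. This gives $2f^2\ge4s^2-s^2-s^2=2s^2$, and Lemma~\ref{L} follows. \hfill$\square$

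\section{States that attain the bound}\label{B}

\subsection{A general construction}

Let Bob measure bases $\{\ket a_1\}$ and $\{\ket b_2\}$ with overlap $c$. Suppose that their matrix of inner products has an $n\times n$ submatrix
\begin{equation}
{}_1\langle a|b\rangle_2=\sqrt{nc}\,H_{ab}, \label{sub}
\end{equation}
where $H$ is unitary and $|H_{ab}|^2=1/n$. Below, $a$ and $b$ run over the rows and columns of this submatrix.

Give Alice an $n$-level system, which she measures in the bases $\{\ket a\}$ and $\{\ket{\tilde b}=\sum_aH_{ab}^*\ket a\}$. Define
\begin{equation}
\ket u=\frac1{\sqrt n}\sum_a\ket a\ket a_1,\quad\ket{u'}=\frac1{\sqrt n}\sum_b\ket{\tilde b}\ket b_2 .\nonumber
\end{equation}
The vector $u$ gives perfect agreement in setting 1, and $u'$ does so in setting 2. Their inner product is
\begin{equation}
\langle u|u'\rangle=\frac{\sqrt{nc}}n\sum_{a,b}|H_{ab}|^2=\sqrt{nc}.\nonumber
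\end{equation}
The normalized state $\psi\propto u+u'$ therefore has $g_1,g_2\ge(1+\sqrt{nc})/2$. It also has $dF\le n$, since $\sigma=I$ is feasible in Eq.~(\ref{dual}). Theorem~\ref{T1} forces equality throughout:
\begin{equation}
g_1=g_2=\frac{1+\sqrt{nc}}2,\qquad dF=n. \label{eq}
\end{equation}

\subsection{Proof of Theorem~\ref{T2}}

(a) Choose an integer $k\ge1/(nc)$. Along a continuous path of $k\times k$ unitaries from the Fourier matrix to the identity, the largest modulus of an entry goes from $1/\sqrt k$ to $1$. Some unitary $O$ on the path has largest modulus exactly $\sqrt{nc}$. Take as matrix of inner products the tensor product of $O$ with the Fourier matrix of order $n$. It has overlap $c$ and a submatrix of the form (\ref{sub}).

(b) For the Fourier pair, take the rows $0,1,\dots,n-1$ and the columns that are multiples of $d/n$. For the Pauli pair with $n=\ell^j$, take the rows and columns whose last $N-j$ digits vanish. In both cases Eq.~(\ref{sub}) holds with $c=1/d$.

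Now apply a uniformly random shift and phase (Weyl) operator to Bob's half of $\psi$, and give its label to Alice. These operators permute each of Bob's bases up to phases, so Alice can relabel her outcomes and keep $g_1$ and $g_2$ unchanged. Bob's marginal becomes $I/d$, and the Schmidt number remains at most $n$. Thus $dF\le n$, and Theorem~\ref{T1} again gives $dF=n$. This in turn forces the Schmidt number to equal $n$.

(c) The lower bound is Theorem~\ref{T1}. For the upper bound, $\theta=\cS-1$ lies between two neighboring values $\theta_0=\sqrt{n/d}$ and $\theta_1=\sqrt2\,\theta_0$, with $n$ a power of two. Mix the two corresponding states of part (b), and tell Alice which was prepared. The value of $\cS$ is the weighted average. By Eq.~(\ref{dual}), $F$ is at most the weighted average. Hence
\begin{align}
F_{\min}(\cS)&\le(\theta_0+\theta_1)\theta-\theta_0\theta_1\nonumber\\
&\le\frac{(\theta_0+\theta_1)^2}{4\theta_0\theta_1}\,\theta^2=\frac{3+2\sqrt2}{4\sqrt2}\,\theta^2 ,\nonumber
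\end{align}
and the last constant is less than $1.031$. The mixture still has marginal $I/d$, so the statement also holds for channels. \hfill$\square$

For the Fourier pair in any even dimension, the same mixture with $n=d/2$ and $n=d$ gives $F_{\min}\le1-(1+1/\sqrt2)(2-\cS)$ for $\cS\ge1+1/\sqrt2$. This is the lower value of the slope quoted in the conclusion.

\section{Exact robustness against white noise}\label{C}

The first statement of Theorem~\ref{T3} follows by inserting Eq.~(\ref{noise}) into Eq.~(\ref{sn}).

For the converse, label the Pauli bases by vectors in $\mathbb F_\ell^N$. For an invertible matrix $L$ over $\mathbb F_\ell$, the unitary $V_L\ket a_1=\ket{La}_1$ acts on the second basis as $V_L\ket b_2=\ket{(L^{T})^{-1}b}_2$. Start from the state $\psi$ of Appendix~\ref{B}. Apply to Bob's half a uniformly random $V_L$, and then a uniformly random Weyl operator. Alice receives both labels and relabels her outcomes accordingly. The Schmidt number remains at most $n$, and $g_1,g_2$ keep the values (\ref{eq}).

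In setting $i$, the Weyl operators that are diagonal in basis $i$ do not change Alice's label. Averaging over them makes Bob's conditional states diagonal in that basis. The joint distribution of the two outcomes is invariant under the affine group of $\mathbb F_\ell^N$, which is transitive on points and on ordered pairs of distinct points. This distribution is therefore fixed by $g_i$.

It follows that the conditional states have the form (\ref{iso}), with $v+(1-v)/d=(1+\sqrt{n/d})/2$, that is, $v=v_n$. Mixing with a product state, which realizes $v=0$, gives every smaller visibility. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Schrodinger} E. Schr\"odinger, Proc. Cambridge Philos. Soc. \textbf{31}, 555 (1935).

\bibitem{Wiseman} H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. \textbf{98}, 140402 (2007).

\bibitem{Li} C.-M. Li, Y.-N. Chen, N. Lambert, C.-Y. Chiu, and F. Nori, \emph{Certifying single-system steering for quantum information processing}, Phys. Rev. A \textbf{92}, 062310 (2015).

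\bibitem{Hofmann} H. F. Hofmann, Phys. Rev. Lett. \textbf{94}, 160504 (2005).

\bibitem{Designolle} S. Designolle, V. Srivastav, R. Uola, N. Herrera Valencia, W. McCutcheon, M. Malik, and N. Brunner, \emph{Genuine high-dimensional quantum steering}, arXiv:2007.02718.

\bibitem{deGois} C. de Gois, M. Pl\'avala, R. Schwonnek, and O. G\"uhne, \emph{Complete hierarchy for high-dimensional steering certification}, arXiv:2212.12544.

\bibitem{DAlessandro} N. D'Alessandro, C. Roch i Carceller, and A. Tavakoli, \emph{Semidefinite relaxations for high-dimensional entanglement in the steering scenario}, arXiv:2410.02554.

\bibitem{Wang} Y. Wang, X. Liu, S. Wang, H. Zhang, and Y. Han, \emph{Robust one-sided self-testing of two-qubit states via quantum steering}, arXiv:2210.11243.

\bibitem{Renes16} J. M. Renes, \emph{Uncertainty relations and approximate quantum error correction}, arXiv:1605.01420.

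\bibitem{Nakata} Y. Nakata, T. Matsuura, and M. Koashi, \emph{Decoding general error correcting codes and the role of complementarity}, arXiv:2210.06661.

\bibitem{Utsumi} T. Utsumi, Y. Tachibana, Y. Nakata, T. Matsuura, R. Takagi, F. Buscemi, and M. Koashi, \emph{When classical correlations certify entanglement recovery}, arXiv:2609.38168. Equation (\ref{uts}) is their Theorem 1 for two equally weighted MUBs, for which the spectral gap is $1/2$.

\bibitem{BCW} M. Berta, P. J. Coles, and S. Wehner, Phys. Rev. A \textbf{90}, 062127 (2014).

\bibitem{FL} R. L. Frank and E. H. Lieb, Commun. Math. Phys. \textbf{323}, 487 (2013).

\bibitem{KRS} R. K\"onig, R. Renner, and C. Schaffner, IEEE Trans. Inf. Theory \textbf{55}, 4337 (2009).

\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).

\bibitem{LP} H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. \textbf{40}, 65 (1961).

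\bibitem{Deutsch} D. Deutsch, Phys. Rev. Lett. \textbf{50}, 631 (1983).

\bibitem{Berta} M. Berta, M. Christandl, R. Colbeck, J. M. Renes, and R. Renner, Nat. Phys. \textbf{6}, 659 (2010).

\bibitem{Renes17} J. M. Renes, \emph{Better bounds on optimal measurement and entanglement recovery, with applications to uncertainty and monogamy relations}, arXiv:1707.01114.

\bibitem{Horodecki} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{60}, 1888 (1999).

\bibitem{TH} B. M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301(R) (2000).

\bibitem{Jones} B. D. M. Jones, R. Uola, T. Cope, M. Ioannou, S. Designolle, P. Sekatski, and N. Brunner, \emph{Equivalence between simulability of high-dimensional measurements and high-dimensional steering}, arXiv:2207.04080.

\end{thebibliography}

\end{document}
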